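\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\big\| |S-\widetilde S|_\infty \big\|_p}

\title{Sharp error bounds for partially quantized SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error made on the solution of an SDE with Lipschitz coefficients when finitely many Karhunen-Lo\`eve coordinates of the driving Gaussian semimartingale are quantized.

We bound the $L^p$ error, on the whole time interval, linearly in the $L^{p+\varepsilon}$ quantization error. The generalized bridges need not be semimartingales and the quantizer need not be stationary. If the diffusion coefficient is bounded and the quantization error is measured in total variation, the constant does not depend on the number of quantized coordinates. The proof rests on a stability estimate for It\^o equations under anticipating perturbations.

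We then show that the linear bound is false for $\varepsilon=0$, even for optimal quadratic quantizers, and that the sharp modulus in this case is $\delta\exp(c\sqrt{\log(1/\delta)})$. An almost sure linear bound is also obtained.
\end{abstract}

\section*{Introduction}

Let $(\Omega,\mathcal A,\PP)$ be a probability space and $Y$ an $\R^d$-valued random variable. Quantizing $Y$ on a finite codebook $\Gamma\subset\R^d$ means replacing it by a nearest point $\widehat Y=\widehat Y^\Gamma$ of $\Gamma$. For a non-degenerate Gaussian vector, the smallest $L^p$ error with $N$ points is of order $N^{-1/d}$, by Zador's theorem \cite{GL}. For a Gaussian process $X$, optimal quadratic quantizers are built from the Karhunen-Lo\`eve (K-L) expansion $X=\sum_i Y_ie_i$, see \cite{LP}.

Motivated by the stratified sampling method of \cite{CP}, Corlay \cite{C} proposed to quantize a finite family $Y=(Y_i)_{i\in I}$ of coordinates and to keep all the others. This gives the \emph{partial quantization}
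\[
\widetilde X=X+\sum_{i\in I}(\widehat Y_i-Y_i)e_i .
\]
In each Voronoi cell, $\widetilde X$ is a generalized bridge of $X$ in the sense of \cite{A,SY}. Under a non-degeneracy hypothesis $(\mathcal H)$ and a continuity condition, Corlay shows that it is a semimartingale on $[0,T)$ in an enlarged filtration. It can then replace $X$ in the It\^o equation
\begin{equation}\label{sde}
dS_t=b(t,S_t)\,dt+\sigma(t,S_t)\,dX_t,\qquad S_0=x_0,
\end{equation}
which defines a process $\widetilde S$. His main result \cite[Theorem 3.8]{C} is proved for a real Gaussian martingale, Lipschitz coefficients with $\sigma$ bounded, and a stationary quantizer. After replacing a Lambert function by its equivalent, it reads, for $t<T$ and small $\delta$,
\begin{equation}\label{old}
\Big\|\sup_{u\le t}|S_u-\widetilde S_u|\Big\|_p\le C\,\delta\exp\big(C\sqrt{\log(1/\delta)}\big),\qquad \delta=\|Y-\widehat Y\|_{p+\varepsilon},
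\end{equation}
where $C$ depends on $I$ and $t$. Remarks in \cite{C} relax stationarity and cover some semimartingales.

We know of no later improvement of \eqref{old}. Rough path methods handle quantized or anticipating equations \cite{PSe,CFV}, but they require smooth coefficients. He and Yuan \cite{HY} recently obtained the sharp rate $(\log N)^{-1/2}$ for the \emph{full} quantization of It\^o processes. Their codebooks are built from the paths of the process itself, and their result does not concern $\widetilde S$.

In this article, we define $\widetilde S$ on all of $[0,T]$ without $(\mathcal H)$, for every real continuous centered Gaussian semimartingale and for vector-valued ones under the condition $(\mathcal G)$ below. Write $|\cdot|_\infty$ and $|\cdot|_\var$ for the supremum norm and the total variation on $[0,T]$. For bounded $\sigma$, we prove that
\begin{equation}\label{new}
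\err\le e^{C_p/\varepsilon}\,\big\||X-\widetilde X|_\var\big\|_{p+\varepsilon},\qquad p>0,\quad 0<\varepsilon\le1,
\end{equation}
where $C_p$ depends neither on $I$ nor on the quantizer (Theorem \ref{main}). For fixed $I$, the exponential factor in \eqref{old} thus disappears, and this remains true for unbounded $\sigma$.

One would like to take $\varepsilon=0$, and we show that this is impossible. A bound of the form \eqref{old} does hold with $\varepsilon=0$ and $t=T$ (Corollary \ref{fixed}), and it is optimal for every $p>0$, up to the constant in the exponent (Theorem \ref{sharp}). The growth $e^{C_p/\varepsilon}$ in \eqref{new} is optimal in the same sense.

The difficulty in \eqref{new} is that $\widetilde X-X$ anticipates $X$ and lives in a space of arbitrarily large dimension, while the flow of \eqref{sde} need not be Lipschitz. We use the fact that, over a short interval, the flow stretches distances between points of a fine grid by a factor close to $1$. These factors have a convergent product along dyadic scales. The idea of comparing a path with the flow along fine partitions comes from the work of Davie \cite{D} and Shaposhnikov \cite{Sh} on path-by-path uniqueness. Other borrowed tools are credited where they appear.

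Section \ref{s1} fixes the setting and gives two preliminary inequalities. Section \ref{s2} establishes the stability of \eqref{sde} under anticipating perturbations. Section \ref{s3} constructs $\widetilde S$ and contains the $L^p$ and $a.s.$ convergence results. The lower bounds are proved in Appendix \ref{app}.

\section{Gaussian semimartingales and related inequalities}\label{s1}

\subsection{Setting}

Let $X$ be a continuous centered Gaussian semimartingale on $[0,T]$, valued in $\R^k$, with $X_0=0$. Let $\mathcal F$ be its augmented natural filtration and $X=M+V$ its canonical decomposition. We use the following property:
\begin{equation}\tag{$\mathcal G$}
\langle M\rangle\text{ is deterministic, and }\E\exp(c|V|_\var^2)<\infty\text{ for some }c>0 .
\end{equation}
For $k=1$ it always holds. Indeed, by Stricker's theorem (\cite{St}, see also \cite{BR}), $(M,V)$ is jointly Gaussian. Hence $\langle M\rangle$ is deterministic, and Fernique's theorem applies to the seminorm $|V|_\var$. For $k>1$ we assume $(\mathcal G)$. It holds, for example, for martingales and for processes with independent components.

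The coefficients $b:[0,T]\times\R^m\to\R^m$ and $\sigma:[0,T]\times\R^m\to\R^{m\times k}$ are Borel and $L$-Lipschitz in space, uniformly in time. The functions $b(\cdot,0)$ and $\sigma(\cdot,0)$ are bounded. Matrices carry the Frobenius norm. Constants $C$ and $c$ may change from line to line. They depend only on $X,b,\sigma,x_0$ and on their subscripts.

We write $|w|_{\var,J}$ for the variation of $w$ on an interval $J$. Let $a(t)=t+\operatorname{tr}\langle M\rangle_t$, and let $\mathcal D_j$ be the subdivision of $[0,T]$ into $2^j$ closed intervals of equal $da$-measure. These intervals and their end-points are called \emph{dyadic}.

A \emph{perturbation} is a continuous adapted $\R^k$-valued process $h$ of finite variation with $h_0=0$. We denote by $S^h$ the solution of \eqref{sde} driven by $X+h$. We refer to \cite{Pr} for the standard facts of stochastic calculus.

\subsection{Comparison of two solutions}

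Fix a scale $\delta>0$. Set $A_t=L(t+|V|_{\var,[0,t]})$, $r_t=\delta e^{A_t}$, and
\[
\beta(t,x)=\frac{b(t,S_t+r_tx)-b(t,S_t)}{r_t},\qquad f(t,x)=\frac{\sigma(t,S_t+r_tx)-\sigma(t,S_t)}{r_t}.
\]
These random coefficients are $L$-Lipschitz in $x$. The process $S+rU$ solves the equation in \eqref{sde} on an interval if and only if $U$ solves
\begin{equation}\label{red}
dU_t=\beta(t,U_t)\,dt+f(t,U_t)\,dX_t-U_t\,dA_t
\end{equation}
there. Hence \eqref{red} has a unique solution from every $\mathcal F_s$-measurable initial value at time $s$, and $0$ is a solution. For a perturbation $h$, the process $D=(S^h-S)/r$ solves \eqref{red} with an additional term $dK$, where
\begin{equation}\label{K}
dK_t=r_t^{-1}\sigma(t,S^h_t)\,dh_t .
\end{equation}
The next lemma uses a classical exponential integrating factor, see \textit{e.g.} \cite{HJ}.

\begin{lemm}[Comparison on one interval]\label{comp}
Let $J=[s,t]\in\mathcal D_j$. On $J$, let $U'$ solve \eqref{red}, and let $U$ solve \eqref{red} with an additional term $dK$, where $K$ is continuous, adapted and of finite variation. There is a random variable $\theta\ge0$ with $\E e^{\theta^2}\le2$ such that
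\[
\sup_J|U-U'|\le\exp(C_02^{-j/2}\theta)\,\big(|U_s-U'_s|+|K|_{\var,J}\big).
\]
The constant $C_0$ depends only on $L$ and $a(T)$.
\end{lemm}

\begin{proof}
Let $R=U-U'$ and $H=f(\cdot,U)-f(\cdot,U')$, so that $|H|\le L|R|$. By the choice of $A$,
\[
R\cdot\big[(\beta(u,U)-\beta(u,U'))\,du+H\,dV-R\,dA\big]\le0 .
\]
Put $\rho=(n^{-2}+|R|^2)^{1/2}$ and $N^n=\int_s^\cdot\rho^{-2}R\cdot H\,dM$. It\^o's formula gives
\[
d\rho=\rho\,\big(dN^n+\tfrac12L^2da\big)+dB,
\]
where $B$ is continuous, of finite variation, and $dB\le|dK|$. Set $\mathcal E=\exp(N^n-\frac12\langle N^n\rangle+\frac12L^2a)$. Variation of constants yields $\rho_u=\mathcal E_u\mathcal E_s^{-1}\rho_s+\int_s^u\mathcal E_u\mathcal E_v^{-1}dB_v$. Hence
\[
\sup_J\rho\le\exp\Big(2\sup_J|N^n|+\tfrac12L^22^{-j}a(T)\Big)\big(\rho_s+|K|_{\var,J}\big).
\]
The integrands of $N^n$ are bounded by $L$ and converge pointwise. So $N^n$ converges uniformly in probability to a martingale $N$ with $\langle N\rangle_t\le L^22^{-j}a(T)$. It remains to use the exponential inequality $\PP[\sup_J|N|>x]\le2\exp(-2^jx^2/(2L^2a(T)))$.
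\end{proof}

\begin{lemm}[Deterministic perturbations]\label{det}
Let $h,h'$ be deterministic perturbations of variation at most $v$. For every $q\ge1$,
\[
\big\||S^h|_\infty\big\|_q\le C_{q,v},\qquad\big\||S^h-S^{h'}|_\infty\big\|_q\le C_{q,v}|h-h'|_\var .
\]
\end{lemm}

\begin{proof}
By It\^o's formula, $\log(1+|S^h|^2)$ is the sum of a constant, a martingale with bracket at most $C$, and a process of variation at most $C(1+|V|_\var+v)$. With $(\mathcal G)$, this gives the first bound. Next, apply Lemma \ref{comp} with $X+h'$ in place of $X$, and with $j=0$, $\delta=1$, $U'=0$. We get
\[
|S^h-S^{h'}|_\infty\le C\exp(A_T+Lv+C_0\theta)\,(1+|S^h|_\infty)\,|h-h'|_\var,
\]
and H\"older's inequality gives the second bound.
\end{proof}

\section{Stability under anticipating perturbations}\label{s2}

In Lemma \ref{comp}, the variable $\theta$ depends on the perturbation. We now remove this dependence. The resulting bounds hold simultaneously for countably many perturbations, one of which can then be selected with knowledge of the whole path of $X$.

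\subsection{A multiscale inequality}

\begin{prop}[Multiscale inequality]\label{multi}
There is a constant $C_1\ge1$ with the following property. For every $\delta>0$, there is a random variable $\Xi\ge3$ with $\E\,\Xi\le C$ such that, for every perturbation $h$, almost surely,
\begin{equation}\label{ms}
|D_u|\le P_j\big(|D_s|+|K|_{\var,[s,u]}+7\cdot4^{-j}\big)\qquad\text{for all }j\ge0,\ [s,t]\in\mathcal D_j,\ u\in[s,t].
\end{equation}
Here $P_j=\exp(C_12^{-j/2}\sqrt{j+\ell})$ and $\ell=\log\Xi+\log(1+|D|_\infty)$.
\end{prop}

\begin{proof}
\emph{Step 1: construction of $\Xi$.} Consider the nested grids $G_j=4^{-j}m^{-1/2}\mathbb Z^m$. Let $[x]_j$ be a nearest point of $G_j$ to $x$, so that $|x-[x]_j|\le4^{-j}$. For a dyadic interval $J=[s,t]$, let $\phi_J(x)$ be the value at $t$ of the solution of \eqref{red} started from $x$ at time $s$. We only use countably many $x$.

Take $J\in\mathcal D_j$, with left and right halves $J',J''\in\mathcal D_{j+1}$, and take $x,y\in G_{j+1}$. Apply Lemma \ref{comp} with $K=0$, first on $J$ with initial values $x$ and $y$, then on $J''$ with initial values $\phi_{J'}(x)$ and $y$. This gives two variables $\theta_{J,x,y}$ and $\theta'_{J,x,y}$. Set $w_j(x)=4^{-jm}(1+|x|)^{-m-1}$ and
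\[
\Xi=3+\sum_{j\ge0}\ \sum_{J\in\mathcal D_j}\ \sum_{x,y\in G_{j+1}}4^{-j}w_j(x)w_j(y)\big(e^{\theta_{J,x,y}^2}+e^{\theta_{J,x,y}'^{\,2}}\big).
\]
Since $\sum_{x\in G_{j+1}}w_j(x)\le C$, we have $\E\,\Xi\le C$. This variable does not involve $h$.

Now fix $h$. Each term of the series is at most $\Xi$. So, if $|x|,|y|\le|D|_\infty+1$, both $\theta_{J,x,y}^2$ and $\theta'^{\,2}_{J,x,y}$ are at most $C(j+\ell)$. With $\epsilon_j=C2^{-j/2}\sqrt{j+\ell}$, we obtain for all such $x,y\in G_{j+1}$
\begin{equation}\label{lip}
|\phi_J(x)-\phi_J(y)|\le e^{\epsilon_j}|x-y|,\qquad|\phi_J(x)-\phi_{J''}(y)|\le e^{\epsilon_j}|\phi_{J'}(x)-y| .
\end{equation}
Let $\Pi_j=\exp\sum_{i\ge j}\epsilon_i$. As $i+\ell\le(j+\ell)(1+i-j)$ for $i\ge j$, we have $\Pi_j^2\le P_j$ for a suitable $C_1$.

\emph{Step 2: merging two intervals.} For $J=[s,t]\in\mathcal D_j$, define the defect
\[
\Delta_J=|D_t-\phi_J([D_s]_j)| .
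\]
Let $u$ be the common point of $J'$ and $J''$, and put $x=[D_s]_{j+1}$, $y=[D_u]_{j+1}$. Then $|\phi_{J'}(x)-y|\le\Delta_{J'}+4^{-j-1}$. By \eqref{lip},
\begin{align*}
\Delta_J&\le|D_t-\phi_{J''}(y)|+|\phi_{J''}(y)-\phi_J(x)|+|\phi_J(x)-\phi_J([D_s]_j)|\\
&\le e^{\epsilon_j}\big(\Delta_{J'}+\Delta_{J''}+2\cdot4^{-j}\big).
\end{align*}
We iterate, using $\sum_{i\ge j}2^{i-j}\cdot2\cdot4^{-i}=4^{1-j}$. For every $n>j$,
\begin{equation}\label{iter}
\Delta_J\le\Pi_j\Big(4^{1-j}+\sum_{J^*\in\mathcal D_n,\ J^*\subset J}\Delta_{J^*}\Big).
\end{equation}

\emph{Step 3: the finest scales.} For $J^*=[s^*,t^*]\in\mathcal D_n$, apply Lemma \ref{comp} to $D$ and to the solution of \eqref{red} started from the $\mathcal F_{s^*}$-measurable point $[D_{s^*}]_n$. This gives
\[
\Delta_{J^*}\le\exp(C_02^{-n/2}\theta_{J^*})\big(4^{-n}+|K|_{\var,J^*}\big).
\]
We have $\PP[\max_{J^*\in\mathcal D_n}\theta_{J^*}^2>n]\le2^{n+1}e^{-n}$. By the Borel-Cantelli lemma, the exponential factors tend to $1$ uniformly in $J^*$, almost surely. Letting $n\to\infty$ in \eqref{iter}, we get
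\[
\Delta_J\le\Pi_j\big(|K|_{\var,J}+4^{1-j}\big).
\]

\emph{Step 4: conclusion.} Since $\phi_J(0)=0$, the last bound and \eqref{lip} give, for every $J=[s',t']\in\mathcal D_i$ with $i\ge j$,
\[
|D_{t'}|\le e^{\epsilon_i}|D_{s'}|+\Pi_j\big(|K|_{\var,J}+5\cdot4^{-i}\big).
\]
Let $[s,t]\in\mathcal D_j$ and let $u\in(s,t]$ be dyadic. Then $[s,u]$ is a finite union of consecutive dyadic intervals of \emph{distinct} levels $i\ge j$. Applying the last inequality along these intervals gives \eqref{ms}, with $\Pi_j^2$ in place of $P_j$. The other values of $u$ follow by continuity.
\end{proof}

\subsection{The stability theorem}

\begin{theo}[Uniform stability]\label{stab}
Let $\delta>0$ and $\eta\in(0,1]$. There is a random variable $\Lambda$ such that, for every perturbation $h$, almost surely,
\begin{equation}\label{st}
|S^h-S|_\infty\le\Lambda\,\delta\,\big(1+|h|_\var/\delta\big)^{1+\eta}\exp(c_\eta|h|_\var).
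\end{equation}
\begin{enumerate}
\item If $\sigma$ is bounded, one can take $c_\eta=0$ and $\|\Lambda\|_q\le\exp(Cq+C/\eta)$ for all $q\ge1$.
\item In general, one can take $\|\Lambda\|_{1/(2\eta)}\le C_\eta$.
\end{enumerate}
The constants do not depend on $\delta$.
\end{theo}

\begin{proof}
Write $v=|h|_\var$ and $D^*=1+|D|_\infty$. Then $|S^h-S|_\infty\le\delta e^{A_T}D^*$ and $\ell=\log\Xi+\log D^*\ge1$.

\emph{Bounded case.} By \eqref{K}, $|K|_\var\le Cv/\delta$. Taking $j=0$ in \eqref{ms} gives
\[
D^*\le C(1+v/\delta)\exp\big(C_1\sqrt{\log\Xi}+C_1\sqrt{\log D^*}\big).
\]
Now $C_1\sqrt{\log D^*}\le\frac\eta{1+\eta}\log D^*+C_1^2/\eta$. Solving for $D^*$, we obtain \eqref{st} with $c_\eta=0$ and
\[
\Lambda=\exp\big(C/\eta+A_T+2C_1\sqrt{\log\Xi}\big).
\]
By $(\mathcal G)$, $\E e^{2qA_T}\le e^{Cq^2}$ for $q\geq 1$. Moreover $4qC_1\sqrt{\log\Xi}\le\log\Xi+4C_1^2q^2$. Schwarz's inequality then gives the moment bound.

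\emph{General case.} Let $\Sigma=\sup_t|\sigma(t,S_t)|$, which has all moments by Lemma \ref{det}. By \eqref{K}, $|dK|\le(\Sigma/\delta+L|D|)\,|dh|$. On $J=[s,t]\in\mathcal D_j$, \eqref{ms} and Gronwall's lemma give
\[
\sup_J|D|\le P_j\big(|D_s|+\Sigma|h|_{\var,J}/\delta+7\cdot4^{-j}\big)\exp(LP_j|h|_{\var,J}).
\]
Running through the $2^j$ intervals, we get, for all $j$ simultaneously,
\[
|D|_\infty\le P_j^{2^j}e^{LP_jv}\,(\Sigma v/\delta+7).
\]
Define $\alpha\in(0,1)$ by $4C_1\alpha=\eta/(1+\eta)$, and choose the least $j\ge0$ such that $2^j\ge\alpha^2\ell$. Then $2^j\le1+2\alpha^2\ell$ and $j\le2\ell$. Hence
\[
\log P_j\le2C_1/\alpha,\qquad2^j\log P_j\le2C_1\sqrt{\ell(1+2\alpha^2\ell)}\le C_1(4\alpha\ell+1/\alpha).
\]
It follows that $D^*\le C_\eta(1+\Sigma)(1+v/\delta)e^{C_\eta v}(\Xi D^*)^{\eta/(1+\eta)}$. Solving for $D^*$ gives \eqref{st} with $\Lambda=C_\eta e^{A_T}(1+\Sigma)^2\,\Xi^\eta$. The moment bound follows from Schwarz's inequality.
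\end{proof}

\section{Partial quantization of SDEs on the whole time interval}\label{s3}

Let $Y=(Y_i)_{i\in I}$ be a family of $d$ orthogonal non-zero elements of the Gaussian space of $X$. Set $\lambda_i=\E Y_i^2$ and $e_i(t)=\E[Y_iX_t]/\lambda_i$. If the $Y_i$ are K-L coordinates, then $(e_i,\lambda_i)$ are the corresponding eigenfunctions and eigenvalues.

For $z\in\R^d$, let $h_z=\sum_iz_ie_i$. The process $Z=X-h_Y$ is independent of $Y$, and $Z+h_y$ is the generalized bridge with end-point $y$. Each $h_z$ is a deterministic perturbation, with
\begin{equation}\label{cm}
|h_z|_\var\le C\Big(\sum_{i\in I}z_i^2/\lambda_i\Big)^{1/2}.
\end{equation}
Indeed, $h_z(t)=\E[\xi X_t]$ with $\xi=\sum_iz_iY_i/\lambda_i$. For any subdivision $(t_l)$ and unit vectors $u_l$, the $L^2$ norm of $\sum_lu_l\cdot(X_{t_{l+1}}-X_{t_l})$ is at most $\sqrt{a(T)}+\||V|_\var\|_2$. So \eqref{cm} follows from Schwarz's inequality.

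\subsection{Definition of the partially quantized solution}

By Lemma \ref{det} and Kolmogorov's criterion, the field $z\mapsto S^{h_z}$ has a continuous modification valued in $C([0,T],\R^m)$. We denote it by $S^z$. For a measurable function $\widehat Y$ of $Y$, we have $\widetilde X=X+h_{\widehat Y-Y}$, and we define
\[
F(y)=S^{y-Y},\qquad\widetilde S=F(\widehat Y).
\]
This is the substitution method of anticipating calculus \cite{N}. It agrees with the definition of \cite{C} whenever the latter applies, as we now check.

\begin{prop}[Identification of $\widetilde S$]\label{id}
\begin{enumerate}
\item The field $F$ is independent of $Y$, and $S=F(Y)$. Thus the law of $F(y)$ is the weakly continuous version of $\mathcal L(S\mid Y=y)$. In particular, in the Voronoi cell of $\gamma$, the process $\widetilde S$ has the law $\mathcal L(S\mid Y=\gamma)$.
\item If $X$ is a semimartingale on $[0,t]$ for the filtration $\mathcal F$ initially enlarged by $Y$, then $\widetilde S$ is the solution on $[0,t]$ of \eqref{sde} driven by $\widetilde X$.
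\end{enumerate}
\end{prop}

\begin{proof}
Write $S=\Phi(X)$ with $\Phi$ Borel. By the Cameron-Martin theorem, $X$ and $X+h_z$ have equivalent laws, and the density is log-normal. Stochastic integrals are invariant under an equivalent change of probability. Therefore, for each $z$,
\begin{equation}\label{shift}
S^z=\Phi(X+h_z)\quad a.s.
\end{equation}
By Fubini's theorem, almost surely, $F(y)=\Phi(Z+h_y)$ for almost every $y$. By Fubini's theorem again, this identity holds almost surely for each $y$ in a dense set. As $F$ is continuous, it is measurable with respect to $Z$, up to null sets. This proves the first claim.

For the second claim, note that the integral of a locally bounded $\mathcal F$-predictable process with respect to $X$ is the same in both filtrations. Hence $S^z$ solves the equation driven by $X+h_z$ in the enlarged filtration. By locality, the same holds for $S^\zeta$ when $\zeta$ is a function of $Y$ with countably many values. Take such $\zeta_n$ converging to $\widehat Y-Y$. Then $S^{\zeta_n}\to\widetilde S$ uniformly, almost surely, and we can pass to the limit in each integral of the equation.
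\end{proof}

\subsection{$L^p$ convergence}

\begin{theo}[$L^p$ error of partially quantized SDEs]\label{main}
Let $p>0$, $\varepsilon\in(0,1]$, and $E=|X-\widetilde X|_\var$. If $\sigma$ is bounded, then
\[
\err\le e^{C_p/\varepsilon}\,\|E\|_{p+\varepsilon}.
\]
For a general Lipschitz $\sigma$,
\[
\err\le C_{p,\varepsilon}\,\E\big[\exp(C_{p,\varepsilon}E)\big]\,\|E\|_{p+\varepsilon}.
\]
The constants depend neither on the family $(Y_i)_{i\in I}$, nor on its size, nor on $\widehat Y$.
\end{theo}

\begin{proof}
We may assume that $\delta:=\|E\|_{p+\varepsilon}$ is positive and finite. Apply Theorem \ref{stab} with this $\delta$. Almost surely, \eqref{st} holds for all $h_z$ with $z\in\mathbb Q^d$, and hence for all $z$ by continuity. Taking $z=\widehat Y-Y$, we get
\[
|S-\widetilde S|_\infty\le\Lambda\,\delta\,(1+E/\delta)^{1+\eta}e^{c_\eta E}.
\]
Let $p'=p+\varepsilon/2$ and $q=p(2p+\varepsilon)/\varepsilon$, so that $1/p=1/p'+1/q$. If $\eta\le\varepsilon/(2p+\varepsilon)$, then $p'(1+\eta)\le p+\varepsilon$, and thus $\|(1+E/\delta)^{1+\eta}\|_{p'}\le C_p$.

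When $\sigma$ is bounded, take $\eta=\varepsilon/(2p+\varepsilon)$. Then $c_\eta=0$ and $\|\Lambda\|_q\le e^{C_p/\varepsilon}$, and H\"older's inequality gives the result. In general, decrease $\eta$ so that $1/(2\eta)\ge2q$, and use H\"older's inequality with exponents $2q$, $p'$ and $2q$.
\end{proof}

\begin{remark}[Growing families of coordinates]
Let $\sigma$ be bounded, and quantize each $Y_i$ with an $L^{p+2}$-optimal scalar quantizer of size $n$. By \eqref{cm} and Zador's theorem, the error is at most $C_p\sqrt d/n$, uniformly in $d$ and $n$. This does not cover the regime of optimal full quantization, where $d$ is comparable to the logarithm of the size of the codebook.
\end{remark}

\begin{coro}[Fixed family of coordinates]\label{fixed}
Let $\widehat Y$ be the nearest neighbor projection on a finite codebook $\Gamma$, with $\delta:=\|Y-\widehat Y\|_p\le1/3$.
\begin{enumerate}
\item For $\varepsilon\in(0,1]$, we have $\err\le C_{I,p,\varepsilon}\|Y-\widehat Y\|_{p+\varepsilon}$.
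\item If $\sigma$ is bounded, then $\err\le C_{I,p}\,\delta\exp\big(C_p\sqrt{\log(1/\delta)}\big)$.
\item The error is $O(N^{-1/d})$ along any sequence of $N$-quantizers that is rate-optimal in $L^{p+\varepsilon}$, or that is $L^s$-optimal for some $s>0$ with $p<s+d$.
\end{enumerate}
\end{coro}

\begin{proof}
Since $\dist(0,\Gamma)\le|Y|+|Y-\widehat Y|$, we have $\dist(0,\Gamma)\le C_{I,p}$. Hence $|Y-\widehat Y|\le|Y|+C_{I,p}$. Also $E\le C_I|Y-\widehat Y|$ by \eqref{cm}. So the exponential moments of $E$ are bounded independently of $\Gamma$, and the first claim follows from Theorem \ref{main}.

For $\varepsilon\le\min(p,1)$, interpolation between $L^p$ and $L^{2p}$ gives
\begin{equation}\label{interp}
\|Y-\widehat Y\|_{p+\varepsilon}\le C_{I,p}\,\delta^{1-2\varepsilon/p}.
\end{equation}
The second claim follows from Theorem \ref{main} with $\varepsilon=\min(p,1)/\sqrt{\log(1/\delta)}$.

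The third claim follows from the first and from the distortion mismatch theorem (\cite{GLP}, \cite[Theorem 4.3]{PSa}). That theorem states that, if $Y$ has a density and moments of all orders, then its $L^s$-optimal $N$-quantizers have an $L^{s'}$ error $O(N^{-1/d})$ for every $s'<s+d$.
\end{proof}

\begin{remark}
For $L^{p+\varepsilon}$-rate-optimal sequences and $t<T$, the rate $N^{-1/d}$ is stated in \cite[Corollary 3.9]{C}. It does not follow from \eqref{old} alone, because the exponential factor there is unbounded as $\delta\to0$. The case $S=X$ shows that this rate cannot be improved.
\end{remark}

\subsection{The $a.s.$ convergence}

The following proof adapts the pointwise inequality for Sobolev functions that goes back to Calder\'on, see \cite{H}.

\begin{theo}[Pathwise error bound]\label{as}
For fixed $I$, there is a random variable $\Lambda_I$ with moments of all orders such that, almost surely,
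\[
|S^z-S|_\infty\le\Lambda_I|z|\qquad\text{for all }|z|\le1 .
\]
Consequently, let $(\Gamma_n)$ be any sequence of codebooks such that $\widehat Y^{\Gamma_n}\to Y$ in probability, and let $\widetilde S^{\,n}$ be the corresponding partial quantizations. Almost surely, $|S-\widetilde S^{\,n}|_\infty\le\Lambda_I|Y-\widehat Y^{\Gamma_n}|$ for large $n$, and both sides tend to $0$.
\end{theo}

\begin{proof}
Fix $q>d$. Let $B_R$ be the centered ball of radius $R$ in $\R^d$, and $(u_i)$ the canonical basis. Set
\[
g_n(z)=n\sum_i|S^{z+u_i/n}-S^z|_\infty,\qquad\lambda(z)=\sup_{0<|z'|\le1}\frac{|S^{z+z'}-S^z|_\infty}{|z'|}.
\]
By Lemma \ref{det} and Fatou's lemma, $G=\liminf_n\int_{B_3}g_n^{2q}$ is integrable.

Fix $\omega$ such that $G<\infty$. A subsequence of $(g_n)$ converges weakly in $L^{2q}(B_3)$ to some $g$ with $\int g^{2q}\le G$. For every $t$ and every unit vector $\xi\in\R^m$, the difference quotients of $z\mapsto\xi\cdot S^z_t$ are dominated by $g_n$. So the distributional partial derivatives of this function are functions dominated by $g$. For $z\in B_1$ and $|z'|=r\le1$, Morrey's inequality gives
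\[
|\xi\cdot(S_t^{z+z'}-S_t^z)|\le C_{d,q}\,r\Big(r^{-d}\int_{B(z,2r)}g^q\Big)^{1/q}.
\]
Take the supremum over $t$, $\xi$ and $z'$. On $B_1$, the function $\lambda^q$ is then bounded by a constant times the Hardy-Littlewood maximal function of $g^q\mathbf 1_{B_3}$. The $L^2$ maximal inequality gives $\int_{B_1}\lambda^{2q}\le C_{d,q}G$.

Hence there is a deterministic $z_0$ such that $\E\lambda(z_0)^{2q}<\infty$. The supremum defining $\lambda$ may be restricted to rational $z'$. So, by \eqref{shift}, there is a Borel functional $\Psi$ such that $\lambda(z)=\Psi(X+h_z)$ $a.s.$, for each $z$. The density of the law of $X$ with respect to that of $X+h_{z_0}$ is square integrable. Schwarz's inequality therefore gives $\E\lambda(0)^q<\infty$, and we set $\Lambda_I=\lambda(0)$.

Finally, if $\dist(y,\Gamma_n)>2r$, then $\PP[|Y-\widehat Y^{\Gamma_n}|>r]\ge\PP[|Y-y|<r]>0$. Convergence in probability thus forces $\dist(y,\Gamma_n)\to0$ for every $y$, which gives the last claim.
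\end{proof}

\subsection{Optimality of the bounds}

Let us call a sequence of codebooks \emph{$p$-extremal} for an SDE if $\delta=\|Y-\widehat Y\|_p$ tends to $0$ along the sequence and, for some $c>0$, eventually
\[
\err\ge\delta\exp\big(c\sqrt{\log(1/\delta)}\big).
\]

\begin{theo}[The case $\varepsilon=0$]\label{sharp}
Let $X$ be a standard Brownian motion on $[0,1]$, and let $Y$ be its first K-L coordinate.
\begin{enumerate}
\item There is a scalar SDE, with $b=0$ and $\sigma$ bounded and Lipschitz in space, that has a $p$-extremal sequence for every $p>1$.
\item For this SDE, the optimal quadratic $N$-quantizers of $Y$, which are stationary, form a $p$-extremal sequence for every $p\ge3$.
\item There is a system of SDEs, with bounded coefficients that are Lipschitz in space, that has a $p$-extremal sequence for every $p>0$.
\end{enumerate}
\end{theo}

The proof is given in Appendix \ref{app}, where we also show that the factor $e^{C_p/\varepsilon}$ in Theorem \ref{main} has the right order. The threshold $3$ is exact. Indeed, for $p<3$, Corollary \ref{fixed} and Zador's theorem show that the optimal quadratic quantizers satisfy $\err=O(1/N)=O(\delta)$. We do not know whether a scalar example exists for $p\le1$.

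\appendix
\section{Proof of the lower bounds}\label{app}

Here $X=W$ is a Brownian motion and $e_1(t)=\sqrt2\sin(\pi t/2)$, so that $e_1(1/2)=1$ and $e_1(1)=\sqrt2$. The density $\varphi$ of $Y$ is proportional to $\exp(-\pi^2y^2/8)$. Constants may depend on $p$. We write $\rho=\dist(\cdot,\Gamma)$ and, for $t\ge1/2$,
\[
u_t(y)=Z_t-Z_{1/2}+y\,(e_1(t)-1).
\]
The variables $W_{1/2}$, $W_1$ and $Y$ are linearly independent, so $(Z_{1/2},Z_1)$ is a non-degenerate Gaussian vector. By Proposition \ref{id},
\begin{equation}\label{dis}
\E|S-\widetilde S|_\infty^p=\int\E|F(y)-F(\widehat y)|_\infty^p\,\varphi(y)\,dy,
\end{equation}
where $\widehat y$ is the projection of $y$ on $\Gamma$.

\medskip\noindent\textbf{The scalar equation}

\noindent Let $\psi$ be the $4$-periodic function equal to $x$ on $[-1,1]$ and to $2-x$ on $[1,3]$. Take $x_0=0$ and $b=0$. Take $\sigma(t,x)=1$ for $t\le1/2$, and $\sigma(t,x)=\psi(x)$ for $t>1/2$.

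\begin{lemm}\label{sep}
If $y$ is large enough and $e^{-y/4}\le|y-\gamma|\le1$, then $\PP[|F(y)-F(\gamma)|_\infty\ge1]\ge c|y-\gamma|$.
\end{lemm}

\begin{proof}
For an integer $n$ and $t\ge1/2$, put
\[
Q_t(y)=(Z_{1/2}+y-4n)\exp\big(u_t(y)-\tfrac12(t-\tfrac12)\big).
\]
If $|Q_{1/2}(y)|<1$, then $F(y)_t=4n+Q_t(y)$ until $|Q(y)|$ reaches $1$. This follows from It\^o's formula applied to $S^z$ for rational $z$, and it extends to all $z$ by continuity.

Let $r=|y-\gamma|$ and $\mu=(y+\gamma)/2$, and choose $n$ with $|4n-\mu|\le2$. The event
\[
\{|Z_{1/2}+\mu-4n|\le r/4,\ \ Z_1\ge Z_{1/2}\}
\]
has probability at least $cr$. On this event, $Q(y)$ and $Q(\gamma)$ have opposite signs, and their initial moduli lie in $[r/4,3r/4]$. Moreover $|Q_1(y)|\ge\frac r4\exp((\sqrt2-1)y-\frac14)>1$ for large $y$. At the first time when one of the two moduli reaches $1$, the two solutions are at distance at least $1$.
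\end{proof}

\noindent\textbf{Proof of the first statement}

\noindent Let $y_0$ be large and $r=4e^{-y_0/4}$. Choose a finite $\Gamma$ that contains $y_0$ and $y_0+2r$ and no point between them. Make it so dense elsewhere that the rest of the line contributes at most $r^{p+1}\varphi(y_0)$ to $\int\rho^p\varphi$. On the gap, $\varphi\asymp\varphi(y_0)$. Hence
\begin{equation}\label{hole}
\delta^p\asymp r^{p+1}\varphi(y_0),\qquad\log(1/\delta)\asymp y_0^2 .
\end{equation}
On the middle half of the gap, $e^{-y/4}\le r/2\le\rho(y)\le1$. By \eqref{dis} and Lemma \ref{sep},
\[
\E|S-\widetilde S|_\infty^p\ge cr^2\varphi(y_0)\ge c\,\delta^pr^{1-p}.
\]
For $p>1$, letting $y_0\to\infty$ gives a $p$-extremal sequence. \qed

\medskip\noindent\textbf{Proof of the second statement}

\noindent We use an insertion and deletion argument, in the spirit of the micro-macro inequalities of \cite{GLP}. Let $\Gamma$ be an optimal quadratic $N$-quantizer, with $N$ large. As $N\to\infty$, $\rho\to0$ locally uniformly, so we may assume that $\rho\le1$ on $[-1,1]$. Then $\rho(y)\le\max(1,|y|)$ for all $y$.

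Let $\kappa>0$ be the least increase of $\E\rho(Y)^2$ caused by deleting one point of $\Gamma$. For any three consecutive points $\gamma_-<\gamma<\gamma_+$ of $\Gamma$,
\begin{equation}\label{del}
\kappa\le(\gamma_+-\gamma_-)^2\,\PP\big[Y\in[\gamma_-,\gamma_+]\big].
\end{equation}
In particular, $\kappa\to0$. Now delete the point that realizes $\kappa$, and insert an arbitrary point $y$. The insertion decreases the distortion by at least $\E(\rho(Y)^2-|Y-y|^2)_+$. By optimality, this quantity is at most $\kappa$. Its integrand is at least $\rho(y)^2/2$ on the event $\{|Y-y|\le\rho(y)/4\}$, whose probability is at least $c\rho(y)\varphi(y)$. Therefore
\begin{equation}\label{ins}
\rho(y)^3\varphi(y)\le C\kappa\qquad\text{for all }y .
\end{equation}
Put $R=\sqrt{\log(1/\kappa)}$. We use \eqref{ins} on $[-2R,2R]$ and the Gaussian tail outside this interval. For $p\ge3$, this gives
\[
\delta^p\le C\kappa R^{p-2}.
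\]

Define $y_0>0$ by $\varphi(y_0)e^{-y_0/2}=\kappa$, and let $r=e^{-y_0/6}$. Then $y_0\asymp R$ and $r^3\varphi(y_0)=\kappa$. On the interval $\{|y-y_0|\le1/y_0\}$ we have $\varphi\asymp\varphi(y_0)$, and so $\rho\le Cr$ by \eqref{ins}. This interval therefore contains three consecutive points of $\Gamma$, with gaps at most $Cr$. By \eqref{del}, one of the two gaps has length at least $cr$.

On the middle half of that gap, $\rho\asymp r$, and thus $e^{-y/4}\le\rho(y)\le1$. It follows that $\delta^p\ge c\kappa r^{p-2}$, so $\log(1/\delta)\le CR^2$. By \eqref{dis} and Lemma \ref{sep},
\[
\E|S-\widetilde S|_\infty^p\ge cr^2\varphi(y_0)=c\,\kappa\,e^{y_0/6}\ge c\,\delta^pR^{2-p}e^{y_0/6}.
\]
As $y_0\asymp R$, the sequence is $p$-extremal. \qed

\medskip\noindent\textbf{Proof of the third statement}

\noindent Let $\mathcal N$ be the left quotient of $SL_2(\R)$ by a cocompact lattice, smoothly embedded in some $\R^m$, and let $x_0\in\mathcal N$. The matrices
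\[
\mathsf n_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad\mathsf a_u=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix}
\]
act on $\mathcal N$ on the right, and $\mathsf a_{-u}\mathsf n_s\mathsf a_u=\mathsf n_{se^u}$. Extend the generators of these two flows to smooth compactly supported vector fields on $\R^m$. Let $\sigma(t,\cdot)$ be the first field for $t\le1/2$ and the second one for $t>1/2$, and let $b=\frac12(\nabla\sigma)\sigma$. By It\^o's formula, for $t\ge1/2$, we have $F(y)_t=x_0\,\mathsf n_{Z_{1/2}+y}\,\mathsf a_{u_t(y)}$. Therefore
\[
F(\gamma)_t=F(y)_t\ \mathsf n_{(\gamma-y)\exp u_t(y)}\ \mathsf a_{(\gamma-y)(e_1(t)-1)} .
\]
The lattice is discrete and $\mathcal N$ is compact. So there are $s_0,c_0>0$ such that $|x\,\mathsf n_{\pm s_0}\mathsf a_v-x|\ge c_0$ for all $x\in\mathcal N$ and $|v|\le s_0$.

Let $y$ be large and $e^{-y/4}\le|y-\gamma|\le s_0$. On the event $\{Z_1\ge Z_{1/2}\}$, the quantity $|\gamma-y|\exp u_t(y)$ takes the value $s_0$ at some time in $[1/2,1]$. Hence $\PP[|F(y)-F(\gamma)|_\infty\ge c_0]\ge1/2$. For the codebooks of \eqref{hole}, Equation \eqref{dis} now gives
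\[
\E|S-\widetilde S|_\infty^p\ge cr\varphi(y_0)\ge c\,\delta^pr^{-p},
\]
which proves the claim for every $p>0$. \qed

\begin{remark}[Dependence on $\varepsilon$]
For the codebooks of \eqref{hole}, Inequality \eqref{interp} shows that the ratio of $\err$ to $\|Y-\widehat Y\|_{p+\varepsilon}$ is at least $c\exp(cy_0-C\varepsilon y_0^2)$. Take $y_0$ to be a small multiple of $1/\varepsilon$. The best constant in the first bound of Theorem \ref{main} is then at least $e^{c/\varepsilon}$ for small $\varepsilon$.
\end{remark}

\end{document}
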